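\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}

\def\ra{\rangle}
\def\la{\langle}
\def\tr{\mathrm{tr}}
\def\E{\mathbb{E}}
\def\Cb{\mathbb{C}}
\def\Nc{\mathcal{N}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Determination of Concurrence from Polynomially Many Local Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the concurrence of an arbitrary pure state of $N$ parties of dimension $M$ can be estimated to additive error $\epsilon$ from $(NM)^{O(\log 1/\epsilon)}$ copies, by adaptive local projective measurements on one copy at a time. At any fixed precision this is polynomial in $N$, whereas the best previous bound for $N$ qubits [L. Coffman \emph{et al.}, arXiv:2401.08065] grows as $(3/2)^N$. For $2^{-N}\le\epsilon\le2^{-7}$ we determine the optimal number of copies up to a constant factor in the exponent. The lower bound holds even when entangled measurements on each copy are allowed.
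\end{abstract}

\maketitle

\section{INTRODUCTION}

Entanglement is a basic resource in quantum information, and the concurrence is one of its standard measures. For a multipartite pure state the concurrence is fixed by the average purity of the subsystems, and it vanishes exactly on product states \cite{CMB,MKB}. The same average defines the concentratable entanglement \cite{CE} and equals the acceptance probability of the product test \cite{HM}.

For an unknown state this quantity has to be measured. With joint measurements on two copies, the number of runs does not depend on the size of the system \cite{MKB,AM}. Walborn {\sl et al.} realized such a measurement for two qubits \cite{Walborn}. However, two identical states must then be held and controlled together.

In \cite{Fei} Fei, Zhao, Chen and Wang showed that one copy per run is enough. For any pure state of $N$ parties of dimension $M$, they wrote the squared concurrence as a quadratic form in mean values of local observables. In general their construction involves exponentially many observables, and they did not bound the number of runs. Ohnemus {\sl et al.} later studied estimators based on random local measurements \cite{Ohnemus}. Coffman {\sl et al.} proved that $O((3/2)^N\epsilon^{-2})$ copies give the squared concurrence of $N$ qubits to error $\epsilon$ \cite{Coffman}. This is quoted in \cite{Beckey} as the best known single-copy local algorithm, and we know of no later improvement.

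Polynomial bounds are known for related tasks. Single-copy local measurements can decide whether a state is product or far from product \cite{Beckey}. With nonlocal measurements one can also find the closest product state \cite{Bakshi,Bao}. Neither task gives the concurrence. In particular, as the largest overlap with a product state tends to zero, the average purity can tend to $0$ or to $1/2$ \cite{HM,SW,BJW}.

In this paper we remove the exponential dependence on $N$. For error $\epsilon=2^{-k}$ we give a single-copy local protocol that uses
$$
\left(2+\frac{NM}{k}\right)^{O(k)}
$$
copies of an arbitrary state. For $7\le k\le N$ we prove that every single-copy protocol needs $(2+NM/k)^{\Omega(k)}$ copies. The main new ingredient is an inequality with no dependence on $N$ or $M$: a state with appreciable average purity has appreciable weight on a few excitations above some product state. We first treat qubits with Pauli settings chosen in advance, where a short reduction already gives a subexponential bound. The polynomial bound and its optimality are then proved for arbitrary dimension.

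\section{ESTIMATION OF CONCURRENCE FOR $N$-QUBIT SYSTEM}

Let $N,M\ge2$ and $[N]=\{1,\dots,N\}$. For an operator $X$ on $(\Cb^M)^{\otimes N}$ and $A\subseteq[N]$, let $X_A$ be its partial trace over the parties outside $A$. Let $\Pi_j^{+}$ and $\Pi_j^-$ project onto the symmetric and antisymmetric subspaces of two copies of party $j$, and set $\Pi=\bigotimes_j\Pi_j^+$. The average purity of a density matrix $\rho$ is
\be\label{P}
P(\rho)=2^{-N}\sum_{A\subseteq[N]}\tr\rho_A^2=\tr[(\rho\otimes\rho)\Pi].
\ee
For a pure state $\rho=|\psi\ra\la\psi|$ the concurrence, normalized as in \cite{Fei}, is
\be\label{C}
C(\psi)=2^{1-\frac N2}\sqrt{(2^N-2)-\sum_{A\ne\emptyset,[N]}\tr\rho_A^2}=2\sqrt{1-P(\psi)}.
\ee
An error $\epsilon^2/4$ in $P$ causes an error at most $\epsilon$ in $C$. An error $\epsilon$ in $C\in[0,2]$ causes an error at most $\epsilon$ in $P$.

Throughout, $\epsilon=2^{-k}$ with $k$ a positive integer, and all implied constants are absolute. A protocol \emph{estimates} $C$ if, for every pure state, its output is within $\epsilon$ of $C(\psi)$ with probability at least $2/3$. The median of $O(\log 1/p)$ repetitions fails with probability at most $p$.

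\begin{proposition}\label{pauli}
For $M=2$ and $k\le N$, nonadaptive local Pauli measurements on $\exp[O(N^{1/3}k^{2/3})]$ single copies suffice to estimate $C$.
\end{proposition}

We use the following theorem on noisy population recovery, due to Polyanskiy, Suresh and Wu \cite{PSW} (see also \cite{DOS}). Suppose samples are drawn from an unknown distribution on $\{0,1\}^N$, and every bit is flipped independently with probability $1/4$. If $\delta\le1/2$ and $\log(1/\delta)=O(N)$, then $\exp[O(N^{1/3}\log^{2/3}(1/\delta))]$ noisy samples give the probability of the string $0\cdots0$ with root mean square error $\delta$. Population recovery was applied earlier to Pauli channels in \cite{FO}.

{\it Proof.} Each party picks one of $\sigma_1,\sigma_2,\sigma_3$ uniformly and measures it on two successive copies. The event that its two outcomes differ has the POVM element
$$
\frac13\sum_{i=1}^3\frac{I-\sigma_i\otimes\sigma_i}{2}=\Pi_j^-+\frac13\Pi_j^+ .
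$$
In this event the party records $1$ with probability $3/4$. In all other cases it records $0$. The element for recording $1$ is thus $\frac34\Pi_j^-+\frac14\Pi_j^+$. Hence the recorded string is distributed as the outcome of the measurements $\{\Pi_j^+,\Pi_j^-\}$, with every bit flipped independently with probability $1/4$. Before the flips, $0\cdots0$ has probability $P$. The quoted theorem with $\delta=\epsilon^2/8$ and Chebyshev's inequality give the claim. \qed

This protocol needs no feedback. With a logarithmic number of rounds of classical feedback the cost becomes polynomial in $N$, for qubits and in every other dimension.

\section{ESTIMATION OF CONCURRENCE FOR $N$-PARTITE $M$-DIMENSIONAL SYSTEM}

Our main result is the following.

\begin{theorem}\label{main}
Let $\epsilon=2^{-k}$ and $\Lambda=2+NM/k$.

(i) There is a protocol that estimates $C$ from $\Lambda^{O(k)}$ copies. Each copy is measured separately, by a product of randomly chosen one-party projective measurements. There are $\lceil\log_2N\rceil+1$ rounds, and the choice of measurements depends only on outcomes of earlier rounds.

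(ii) Let $7\le k\le N$. Every protocol that estimates $C$ by measuring one copy at a time needs $\Lambda^{\Omega(k)}$ copies. This holds even if each copy is measured by an arbitrary POVM on all $N$ parties, chosen according to all earlier outcomes.
\end{theorem}

Part A proves the inequality announced in the Introduction. Part B deduces that $P$ depends stably on the fidelities of the state with product states. Part C measures all these fidelities locally and proves (i). Part D proves (ii).

\subsection{Weight near a product state}

For a normalized product vector $c=c_1\otimes\cdots\otimes c_N$, the number of excitations above $c$ is the operator
$$
n_c=\sum_{j=1}^N\big(I-|c_j\ra\la c_j|\big)_j .
$$

\begin{theorem}\label{inverse}
For every pure state $\psi$ there is a product state $c$ such that
\be\label{inv}
\la\psi|(2/3)^{n_c}|\psi\ra\ge P(\psi)^{101}.
\ee
\end{theorem}

The left side cannot be replaced by $|\la c|\psi\ra|^2$: a maximally entangled pair has $P>1/2$, but its largest product fidelity is $1/M$.

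We attach to $\psi$ a classical distribution with small dual total correlation. Austin showed that such distributions are close to mixtures of few product measures \cite{Austin}. We follow that idea, and we condition on a random subset of the variables as in \cite{RT,BH}. The estimates we need are proved directly.

Let $\gamma$ be the standard complex Gaussian measure on $\Cb^M$, so that $\int|x\ra\la x|\,d\gamma=I$ and $\int(|x\ra\la x|)^{\otimes2}d\gamma=2\Pi^+$. All densities are taken with respect to products of $\gamma$. The entropy of a variable with density $p$ is $H=-\E\ln p$. Relative entropy and mutual information are written $D(\cdot\|\cdot)$ and $I(\cdot\,;\cdot)$. For $1\le q\le2$ and a unit vector $a\in\Cb^M$, define the density
$$
\kappa_a(x)=|\la a|x\ra|^{2q}/\Gamma(1+q).
$$
Its entropy $h=\ln\Gamma(1+q)-q\,\Gamma'(1+q)/\Gamma(1+q)$ does not depend on $a$.

\begin{lemma}\label{one}
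$D(\kappa_a\|\kappa_b)\le4\|\kappa_a-\kappa_b\|_1^2$ for all unit vectors $a,b$.
\end{lemma}

{\it Proof.} Choose phases and a basis such that $a=|0\ra$ and $b=\sqrt{1-t}\,|0\ra+\sqrt t\,|1\ra$. Under $\kappa_a$ the coordinates $x_0,x_1$ are independent and have uniform phases. Their squared moduli have Gamma distributions of shapes $q+1$ and $1$. So $v=|x_0|^2/(|x_0|^2+|x_1|^2)$ satisfies $\Pr[v<t]=t^{q+1}$. The average of $\ln|\alpha+e^{i\varphi}\beta|$ over $\varphi$ is $\ln\max(|\alpha|,|\beta|)$, and hence
$$
D(\kappa_a\|\kappa_b)=q\,\E\ln\frac{v}{\max\{(1-t)v,\;t(1-v)\}} .
$$
This vanishes at $t=0$, and its derivative in $t$ is
$$
q\left(\frac{\Pr[v>t]}{1-t}-\frac{\Pr[v<t]}{t}\right)=q\,\frac{1-t^q}{1-t}\le q^2 .
$$
Thus $D(\kappa_a\|\kappa_b)\le q^2t$.

Let $\hat x$ be the unit vector along $x_0|0\ra+x_1|1\ra$. The mean of $|\hat x\ra\la\hat x|$ under $\kappa_a$ is $(I_2+q|a\ra\la a|)/(q+2)$, where $I_2$ is the identity on this plane. By unitary symmetry the same formula holds for $b$. Taking the trace norm of the difference gives
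$$
\|\kappa_a-\kappa_b\|_1\ge \frac{2q\sqrt t}{q+2}\ge \frac{q\sqrt t}{2}.
$$
The two estimates prove the lemma. \qed

{\it Proof of Theorem \ref{inverse}.} Put $\delta=-\ln P(\psi)$ and $f(x)=\la\psi|x_1\otimes\cdots\otimes x_N\ra$, where now $x_j\in\Cb^M$. Define
$$
Z(q)=\frac{\int|f|^{2q}\,d\gamma^{N}}{\Gamma(1+q)^N},\qquad
\mu(x)=\frac{|f(x)|^{2q}}{Z(q)\,\Gamma(1+q)^N}.
$$
Then $Z(1)=1$ and $Z(2)=P(\psi)$. Let $x$ have density $\mu$. Since $f$ is a polynomial, $Z$ is smooth and $H(x)$ is finite. By data processing the entropies of all marginals are finite too.

{\it Step 1: choice of $q$.} The function $f$ is linear in $x_j$. Given the other variables, $x_j$ therefore has density $\kappa_{a_j}$, where the unit vector $a_j$ is a function of those variables. For $j\notin A$ put
$$
e(j,A)=H(x_j|x_A)-h .
$$
This is nonincreasing in $A$ and vanishes for $A=[N]\setminus\{j\}$, so it is nonnegative. The dual total correlation is $S=H(x)-Nh$. For every ordering of the parties, the chain rule gives
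\be\label{chain}
S=\sum_je(j,\{\text{parties before }j\})\ge0 .
\ee
On the other hand, $\E\ln|f|^2=Z'/Z+N\Gamma'(1+q)/\Gamma(1+q)$, and so
$$
S=\ln Z-q\frac{Z'}{Z}=q^2\frac{d}{dq}\left(-\frac{\ln Z}{q}\right).
$$
Thus $-q^{-1}\ln Z$ rises monotonically from $0$ to $\delta/2$ on $[1,2]$. Since $\int_{3/2}^2q^{-2}dq=1/6$, we can fix $q\in[3/2,2]$ with
\be\label{q}
S\le3\delta,\qquad q^{-1}\ln Z\ge-\delta/2 .
\ee

{\it Step 2: choice of a bipartition.} Let $g(p)=\sum_j\E\,e(j,A_{j,p})$, where $A_{j,p}$ contains each party other than $j$ independently with probability $p$. The function $g$ is nonnegative and nonincreasing. Order the parties by independent uniform numbers in $[0,1]$ and average (\ref{chain}). This gives $\int_0^1g(p)\,dp=S$, so $g(1/2)\le2S$. In a uniformly random bipartition, the side opposite to $j$ is distributed as $A_{j,1/2}$. Hence there is a bipartition $[N]=A\cup B$, possibly with an empty side, such that
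\be\label{part}
\sum_{j\in B}e(j,A)+\sum_{j\in A}e(j,B)\le2S .
\ee
The chain rule also gives $H(x_A|x_B)\ge|A|h$ and $H(x_B|x_A)\ge|B|h$. Therefore
\be\label{mi}
I(x_A;x_B)=H(x)-H(x_A|x_B)-H(x_B|x_A)\le S .
\ee

{\it Step 3: a random product state.} Given $x$, draw $y_A$ from the conditional law $\mu(\cdot|x_B)$ and, independently, $y_B$ from $\mu(\cdot|x_A)$. Both $(y_A,x_B)$ and $(x_A,y_B)$ have law $\mu$. For $j\in B$, draw $c_j$ with fresh randomness from the conditional law of $a_j$ given that the variables in $A$ equal $y_A$. For $j\in A$ do the same with $y_B$. Since $x\to y\to c$ is a Markov chain, (\ref{mi}) gives
\be\label{info}
I(x;c)\le I(x;y)\le H(y_A)+H(y_B)-H(y_A|x_B)-H(y_B|x_A)\le2S .
\ee

Fix $j\in B$ and let $a$ be the value of $a_j$ at $(y_A,x_B)$. Given $y_A$, the vectors $a$ and $c_j$ are independent and identically distributed. Given $(y_A,a,c_j)$, the variable $x_j$ has density $\kappa_a$. Its density given $y_A$ alone is $\bar\kappa=\E[\kappa_a|y_A]$, so $\E D(\kappa_a\|\bar\kappa)=e(j,A)$. Lemma \ref{one}, the triangle inequality and Pinsker's inequality $\|p-p'\|_1^2\le2D(p\|p')$ now give
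$$
-\E\ln\kappa_{c_j}(x_j)-h=\E D(\kappa_a\|\kappa_{c_j})
\le16\,\E\|\kappa_a-\bar\kappa\|_1^2\le32\,e(j,A).
$$
The same holds with $A$ and $B$ exchanged. Put $\kappa_c(x)=\prod_j\kappa_{c_j}(x_j)$. Summing over $j$ and using (\ref{part}), we get
\be\label{cross}
-\E\ln\kappa_c(x)\le Nh+64S=H(x)+63S .
\ee

{\it Step 4: return to $\psi$.} For one party,
$$
\frac1{\Gamma(1+q)}\int|\la c_j|x\ra|^{2q-2}\,|x\ra\la x|\,d\gamma
=|c_j\ra\la c_j|+\frac1q\big(I-|c_j\ra\la c_j|\big).
$$
Taking the tensor product over all parties gives the identity
$$
\la\psi|q^{-n_c}|\psi\ra=Z^{1/q}\int\mu^{1/q}\kappa_c^{1-1/q}\,d\gamma^N .
$$
The integral is at least the conditional mean, given $c$, of $\mu(x)^{1/q}\kappa_c(x)^{1-1/q}/p(x|c)$, where $p(x|c)$ is the conditional density of $x$. Take logarithms, apply Jensen's inequality and average over $c$. With (\ref{cross}), (\ref{info}) and (\ref{q}) we obtain
\begin{align*}
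\E\ln\la\psi|q^{-n_c}|\psi\ra
&\ge\frac{\ln Z}q+H(x|c)-\frac{H(x)}q-\Big(1-\frac1q\Big)\big(H(x)+63S\big)\\
&=\frac{\ln Z}q-I(x;c)-63\Big(1-\frac1q\Big)S\\
&\ge-\frac\delta2-\frac{67}2S\ \ge\ -101\,\delta .
\end{align*}
Some $c$ does at least as well as the average, and $q^{-n_c}\le(2/3)^{n_c}$. \qed

\subsection{Average purity from product fidelities}

\begin{proposition}\label{stable}
Let $\rho,\sigma$ be density matrices with $|\la s|\rho-\sigma|s\ra|\le\xi$ for all product states $s$. Then for every integer $w\ge0$ and every $0<z\le1$,
\be\label{stab}
\left(\frac{|P(\rho)-P(\sigma)|}2\right)^{102}\le4\,(7/8)^{w/2}+\xi\,z^{-2w}e^{4NMz}.
\ee
\end{proposition}

{\it Proof.} Consider the positive map $\Nc(X)=2^{-N}\sum_AX_A\otimes I_{[N]\setminus A}$. It satisfies
\be\label{form}
\tr[\Nc(X)Y]=2^{-N}\sum_A\tr(X_AY_A)=\tr[(X\otimes Y)\Pi],
\ee
which is an inner product on Hermitian operators. Put $X=\rho-\sigma$ and let $\lambda=\|\Nc(X)\|$ be the operator norm. Then
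$$
|P(\rho)-P(\sigma)|=|\tr[\Nc(X)(\rho+\sigma)]|\le2\lambda .
$$
After exchanging $\rho$ and $\sigma$ if necessary, there is a unit vector $\phi$ with $\Nc(X)\phi=\lambda\phi$. By positivity and the Cauchy--Schwarz inequality for (\ref{form}),
$$
\lambda\le\la\phi|\Nc(\rho)|\phi\ra\le\sqrt{P(\phi)P(\rho)}\le\sqrt{P(\phi)}.
$$
Apply Theorem \ref{inverse} to $\phi$. For the resulting product state $c$ put $\Phi=(2/3)^{n_c/2}$ and $\Psi=(7/8)^{n_c/2}$. Both are tensor products of one-party operators $\Phi_j$ and $\Psi_j$. We have $\|\Phi\phi\|\ge\lambda^{101}$, so
\be\label{b1}
\lambda^{102}\le\|\Phi\,\Nc(X)\phi\|\le\|\Nc(X)\Phi\| .
\ee

Next we show that the right side sees only the part of $X$ near $c$:
\be\label{b2}
\|\Nc(X)\Phi\|\le\|\Psi X\Psi\|_1 .
\ee
For unit vectors $y,y'$, Eq.~(\ref{form}) gives
$$
\la y'|\Nc(X)\Phi|y\ra=\tr\Big[\big(\Psi X\Psi\otimes|y\ra\la y'|\big)\bigotimes_jK_j\Big],\qquad
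K_j=(\Psi_j^{-1}\otimes I)\,\Pi_j^+\,(\Psi_j^{-1}\otimes\Phi_j).
$$
It suffices to check that $\|K_j\|\le1$. Choose local bases with $|0\ra=c_j$. Then $K_j$ is block diagonal. On $|00\ra$ it equals $1$. On the span of $|i0\ra$ and $|0i\ra$, $i\neq0$, it has rank one and squared norm
$$
\frac14\Big(\frac87+1\Big)\Big(\frac87+\frac23\Big)=\frac{95}{98}.
$$
On the span of all $|ii'\ra$ with $i,i'\ne0$, its squared norm is $(8/7)^2(2/3)=128/147$. This proves (\ref{b2}).

Let $R$ be the projector onto $n_c\le w$. Since $\|\Psi\|\le1$, $\|\Psi(I-R)\|\le(7/8)^{w/2}$ and $\|X\|_1\le2$,
\be\label{b3}
\|\Psi X\Psi\|_1\le4\,(7/8)^{w/2}+\|RXR\|_1 .
\ee
For different basis vectors $|l\ra,|l'\ra$ of one party,
$$
|l\ra\la l'|=\frac12\sum_{m=0}^3\mathrm{i}^m|\chi_m\ra\la\chi_m|,\qquad \chi_m=\frac{|l\ra+\mathrm{i}^m|l'\ra}{\sqrt2}.
$$
Let $|u|$ be the number of nonzero symbols in a basis string $u$. It follows that $|v\ra\la u|$ is a combination of projectors onto product states, with total absolute coefficient at most $2^{|u|+|v|}$. Hence $|\la u|X|v\ra|\le2^{|u|+|v|}\xi$, and
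\be\label{b4}
\|RXR\|_1\le\xi\Big(\sum_{|u|\le w}2^{|u|}\Big)^2\le\xi\Big(z^{-w}(1+2Mz)^N\Big)^2\le\xi\,z^{-2w}e^{4NMz}.
\ee
Combining (\ref{b1})--(\ref{b4}) gives (\ref{stab}). \qed

\subsection{Local measurement of all product fidelities}

For product states $s,c$ on the same set of parties put $d(s,c)=\sum_j(1-|\la s_j|c_j\ra|^2)$. Note that $|\la s|c\ra|\le e^{-d(s,c)/2}$. We first construct one measurement that serves all $s$ near a given center $c$. It combines the unbiased estimator for erased bits \cite{DRWY} with the random basis estimator of classical shadows \cite{HKP}.

\begin{lemma}\label{shadow}
For each product state $c$ there is a random local projective measurement, depending only on $c$, with the following property. For every product state $s$ there is a real function $Y_s$ of its outcome such that, in every state $\rho$,
$$
\E Y_s=\la s|\rho|s\ra,\qquad \E Y_s^2\le e^{22\,d(s,c)} .
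$$
\end{lemma}

{\it Proof.} The parties act independently, and $Y_s$ is a product of one score per party. Consider one party and drop its index. Put $Q=I-|c\ra\la c|$, $\Delta=|s\ra\la s|-|c\ra\la c|$ and $\theta=(1-|\la s|c\ra|^2)^{1/2}$. The operator $\Delta$ has eigenvalues $\theta$ and $-\theta$, and all its other eigenvalues vanish.

With probability $2/3$ the party measures $\{|c\ra\la c|,Q\}$, and the scores are $1$ and $-1/2$ respectively. With probability $1/3$ it measures in a Haar random basis. If the basis vector $v$ is found, the score is $1+3(M+1)\la v|\Delta|v\ra$. The latter measurement has the POVM $M|v\ra\la v|\,dv$. Since $\tr\Delta=0$, the second and third Haar moments give
\begin{align*}
M(M+1)\int\la v|\Delta|v\ra\,|v\ra\la v|\,dv&=\Delta,\\
W:=M(M+1)^2\int\la v|\Delta|v\ra^2\,|v\ra\la v|\,dv&=\frac{M+1}{M+2}\big(\tr(\Delta^2)I+2\Delta^2\big)\le4\theta^2I .
\end{align*}
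The first and second moments of the score are therefore represented by the operators
\begin{align*}
\tfrac23|c\ra\la c|-\tfrac13Q+\tfrac13I+\Delta&=|s\ra\la s|,\\
\tfrac23|c\ra\la c|+\tfrac16Q+\tfrac13I+2\Delta+3W&=I-\tfrac12Q+2\Delta+3W .
\end{align*}
For a unit vector $u$ with $\beta=\|Qu\|$ we have $|\la s|u\ra|\le|\la c|u\ra|+\theta\beta$, so $\la u|\Delta|u\ra\le2\theta\beta+\theta^2$. The mean of the second operator in $u$ is thus at most
$$
1-\beta^2/2+4\theta\beta+14\theta^2\le1+22\theta^2 .
$$
This operator is also positive. Taking tensor products over the parties proves both claims. \qed

The centers are found adaptively. We build lists of product states of large fidelity on growing sets of parties, and keep the lists short by near orthogonality. Bakshi {\sl et al.} use such lists to learn the closest product state \cite{Bakshi}, and a similar pruning appears in \cite{DRWY}. Lemma \ref{shadow} lets us do this with local measurements, at a cost polynomial in the inverse accuracy.

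\begin{proposition}\label{learn}
Let $0<\eta<1/2$. There is a protocol of the kind described in Theorem \ref{main}(i) that uses $O(N^2M\eta^{-92}\log(N/\eta))$ copies of an arbitrary density matrix $\rho$ and outputs a density matrix $\sigma$. With probability at least $2/3$, $|\la s|\rho-\sigma|s\ra|\le8\eta$ for all product states $s$.
\end{proposition}

{\it Proof.} Let $\mathcal E$ be a Euclidean $\eta/(2N)$-net of the unit sphere of $\Cb^M$ with $|\mathcal E|\le(6N/\eta)^{2M}$. Put $r=2\ln(2/\eta)$, and write $F_A(s)=\la s|\rho_A|s\ra$ for $s\in\mathcal E^A$. Arrange the parties as the leaves of a binary tree of depth $\lceil\log_2N\rceil$, and identify each node with the set of leaves below it.

Starting from the leaves, we construct sets $L_A\subseteq G_A\subseteq\mathcal E^A$ for every node $A$. Nodes of equal height are treated in the same round.
\begin{enumerate}
\item At a leaf, the candidates are the elements of $\mathcal E$ and the only center is $|0\ra$. At a node with children $A',A''$, the candidates are $G_{A'}\times G_{A''}$ and the centers are $L_{A'}\times L_{A''}$.
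\item For every center, apply the measurement of Lemma \ref{shadow} to the parties $A$ of $T_0$ fresh copies. For every candidate $s$, compute a median-of-means estimate $\hat F_A(s)$ from the data of a center $c$ with $d(s,c)\le2r$.
\item Let $G_A$ be the set of candidates with $\hat F_A(s)\ge2\eta$. Let $L_A$ be a maximal subset of $G_A$ whose elements have pairwise $d>r$. If $|L_A|>2/\eta$, stop with an arbitrary output.
\end{enumerate}
The center required in step 2 exists. At a leaf $d\le1\le2r$. At other nodes this follows from the maximality of $L_{A'}$ and $L_{A''}$ and the additivity of $d$.

By Lemma \ref{shadow} all variances are at most $e^{44r}=(2/\eta)^{88}$. For a variable of variance $V$, a median of means of $O(V\eta^{-2}\log(1/p))$ samples is within $\eta$ of the mean, except with probability $p$. At most $2N|\mathcal E|^N$ estimates are made, each from copies measured after its candidate was fixed. So with $T_0=O(\eta^{-90}NM\log(N/\eta))$, all of them are accurate to $\eta$ with probability at least $2/3$. There are fewer than $2N$ nodes and at most $4/\eta^2$ centers per node, which gives the stated number of copies.

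Assume now that all estimates are accurate. The $\ell$ elements of $L_A$ have $F_A\ge\eta$ and pairwise inner products of modulus at most $e^{-r/2}=\eta/2$. Bounding the norm of their Gram matrix by its row sums, we find
$$
\ell\eta\le\sum_{s\in L_A}F_A(s)\le\Big\|\sum_{s\in L_A}|s\ra\la s|\Big\|\le1+\frac{\ell\eta}2 .
$$
Thus $\ell\le2/\eta$, and the protocol never stops early. Discarding parties cannot decrease a fidelity. By induction from the leaves, every $s\in\mathcal E^A$ with $F_A(s)\ge3\eta$ is therefore a candidate and lies in $G_A$.

At the root put $\hat F=\hat F_{[N]}$ on $G_{[N]}$ and $\hat F=0$ elsewhere. Then $|\hat F(s)-\la s|\rho|s\ra|\le3\eta$ on all of $\mathcal E^N$. Output any density matrix $\sigma$ satisfying the same inequalities. One exists, since $\rho$ does. Every product vector is within distance $\eta/2$ of a vector of $\mathcal E^N$, and moving it by this distance changes a fidelity by at most $\eta$. The total error is at most $6\eta+2\eta$. \qed

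{\it Proof of Theorem \ref{main}(i).} Put $\zeta=\frac12(\epsilon^2/8)^{102}$ and $z=1/\Lambda$, so that $NMz\le k$. Choose an integer $w=O(k)$ with $4(7/8)^{w/2}\le\zeta$. Run the protocol of Proposition \ref{learn} with
$$
\eta=\tfrac18\,\zeta\,\Lambda^{-2w}e^{-4k},
$$
and output $2\sqrt{1-P(\sigma)}$. With probability at least $2/3$, Proposition \ref{stable} applies with $\xi=8\eta$ and gives $|P(\rho)-P(\sigma)|\le\epsilon^2/4$. The output is then within $\epsilon$ of $C$. Since $\Lambda\ge2$ we have $1/\eta=\Lambda^{O(k)}$, and $NM\le\Lambda^k$ by Bernoulli's inequality. So the number of copies is $\Lambda^{O(k)}$. \qed

This proof does not require the measured state to be pure, because Theorem \ref{inverse} is applied only to the auxiliary vector $\phi$. Suppose an imperfect source prepares $\rho$ in place of $|\psi\ra\la\psi|$. The protocol then estimates $P(\rho)$, which by (\ref{P}) differs from $P(\psi)$ by at most $\|\rho-|\psi\ra\la\psi|\,\|_1$. Applied to a reduced state $\rho_A$, it estimates the concentratable entanglement $1-P(\rho_A)$ of \cite{CE}, with $N$ replaced by $|A|$.

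\subsection{Optimality}

We compare random entangled states with random bipartite product states through a one-sided bound on likelihood ratios. This method is due to Chen {\sl et al.} \cite{CCHL}, and it was applied to these two ensembles in \cite{LW,Beckey}. On the full Hilbert space both ensembles have exponentially small $P$. We place them in a subspace with few excitations, where their values of $P$ stay apart.

We use Bombieri's inequality \cite{BBEM} in its Gaussian form. If $f_1,\dots,f_T$ are homogeneous holomorphic polynomials in independent standard complex Gaussian variables, then
\be\label{bomb}
\E|f_1\cdots f_T|^2\ge\prod_{t=1}^T\E|f_t|^2 .
\ee

{\it Proof of Theorem \ref{main}(ii).} Suppose $T_*$ copies suffice. First compare $|0\cdots0\ra$ with $\cos\vartheta\,|0\cdots0\ra+\sin\vartheta\,|110\cdots0\ra$, where $\sin2\vartheta=3\epsilon$ and $0<\vartheta\le\pi/4$. Their concurrences are $0$ and $3\epsilon$. The trace distance of their $T_*$-fold tensor powers must therefore be at least $1/3$. It is at most $\sqrt{T_*}\sin\vartheta$, and $\sin^2\vartheta\le9\epsilon^2/2$. Hence
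\be\label{easy}
T_*\ge4^k/41\ge2^k .
\ee

Put $n=\lfloor N/2\rfloor$ and $m=\lfloor(k-3)/4\rfloor$. Then $k/10\le m\le k/4$ and $16^{-m}\ge8\epsilon$. Let $V\subset(\Cb^M)^{\otimes n}$ be spanned by the basis strings with exactly $m$ nonzero symbols. Since $NM/k\ge2$, its dimension satisfies
\be\label{dim}
J=\binom nm(M-1)^m\ge\Big(\frac{n(M-1)}{m}\Big)^m\ge\Big(\frac{2NM}{3k}\Big)^m\ge\Big(\frac\Lambda3\Big)^m .
\ee
Take the median of $O(k)$ repetitions of the protocol, clip it to $[0,2]$, and convert it by (\ref{C}). This uses $T=O(kT_*)$ copies and gives $\hat P\in[0,1]$ with $|\E\hat P-P(\psi)|\le2\epsilon$ for every $\psi$. We claim that
\be\label{claim}
T^2\ge2\epsilon J .
\ee
This is trivial for $J<7$, so assume $J\ge7$.

In the first ensemble $\psi$ is a product of two independent Haar random unit vectors of $V$. In the second it is a Haar random unit vector of $V\otimes V$. If $N$ is odd, the last party is in the state $|0\ra$. Let $\Pi'$ be the projector $\Pi$ for $n$ parties, and let $\tau=\sum_{u,v}\la u,v|\Pi'|u,v\ra$, summed over the basis strings of $V$. Two such strings differ in at most $2m$ places, and each such place contributes a factor $1/2$. So $\tau\ge4^{-m}J^2$.

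The second moment of a Haar random state in dimension $J$ is $(I+\mathbb F)/(J(J+1))$, where $\mathbb F$ exchanges the two copies. Moreover $\Pi'\mathbb F=\Pi'$. The mean values of $P$ in the two ensembles thus differ by
$$
\frac{4\tau^2}{J^2(J+1)^2}-\frac{2\tau^2}{J^2(J^2+1)}
\ge\frac{\tau^2}{J^4}\Big(\frac{4J^2}{(J+1)^2}-2\Big)\ge16^{-m}\ge8\epsilon .
$$
The mean values of $\hat P$ differ by at least $4\epsilon$. So the two distributions of the measurement record have total variation distance at least $4\epsilon$.

To bound this distance from above, fix the internal randomness of the protocol. Compress each POVM to $V\otimes V$ and refine it into elements of rank one. A record then determines vectors $\chi_1,\dots,\chi_T\in V\otimes V$ and has probability (or density) $\prod_t|\la\chi_t|\psi\ra|^2$. For the maximally mixed state on $V\otimes V$ it has probability $p_0=\prod_t(\|\chi_t\|^2/J^2)$.

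A Haar random unit vector of $V$ is the direction of a standard Gaussian vector $g$. The direction is independent of the norm, and $\E\|g\|^{2T}=J(J+1)\cdots(J+T-1)$. Apply (\ref{bomb}) to the polynomials $\la\chi_t|g\otimes g'\ra$, whose mean squares are $\|\chi_t\|^2$. In the first ensemble the record thus has probability at least
$$
p_0\prod_{t=0}^{T-1}(1+t/J)^{-2}\ge p_0\,(1-T^2/J).
$$
The same argument with one Gaussian vector in $V\otimes V$ gives the bound $p_0\prod_t(1+t/J^2)^{-1}\ge p_0(1-T^2/J)$ in the second ensemble. Each distribution is therefore within total variation distance $T^2/J$ of $p_0$. So $4\epsilon\le2T^2/J$, which is (\ref{claim}).

From (\ref{dim}) and (\ref{claim}) we get $T_*\ge2^{-bk}\Lambda^{k/20}$ for an absolute constant $b>0$. Together with (\ref{easy}) this gives $T_*^{1+b}\ge\Lambda^{k/20}$. \qed

{\it Remark}~~The matrix $\sigma$ need not be close to $\rho$, so the protocol is not tomography. For example, the two states $(|0\cdots0\ra\pm|1\cdots1\ra)/\sqrt2$ are orthogonal, yet their fidelities with any product state differ by at most $2^{1-N}$. Proposition \ref{stable} shows that information lost in this way has little effect on the concurrence.

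\section{CONCLUSIONS}

We have found the number of copies needed to determine the concurrence of an arbitrary multipartite pure state when only one copy is measured at a time. For additive error $2^{-k}$ with $7\le k\le N$ it is $(2+NM/k)^{\Theta(k)}$, and local projective measurements with classical feedback attain it. At fixed precision this replaces the exponential cost of the earlier local schemes \cite{Fei,Ohnemus,Coffman} by a polynomial one. The degree of the polynomial must grow as $\log(1/\epsilon)$, so no single-copy protocol is polynomial in $N$ and $1/\epsilon$ together. For qubits, Pauli measurements without feedback need at most $\exp[O(N^{1/3})]$ copies at fixed precision.

These results are asymptotic and concern the number of copies. The constants in Theorem \ref{main}(i) are large and have not been optimized, and the classical processing in Proposition \ref{learn} is an exhaustive search. We leave open the sharp constant in the exponent, whether the processing can be made efficient, and whether feedback is necessary for a polynomial bound.

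\end{document}
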